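\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.3in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\md}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\ord}{ord}

\begin{document}

\title[The mean argument of Dirichlet $L$-functions]{The mean argument of Dirichlet $L$-functions: beyond the Beurling--Selberg bound at every polynomial height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the generalized Riemann hypothesis. Let $q$ be a large prime, let $0<T\le q^N$, and put $\nu=\log(q(T+1))/\log q$. Zhao proved that the mean of $S(T,\chi)+S(T,\ov\chi)$ over the characters modulo $q$ is at most $\nu/2+o(1)$ in absolute value, and this is the limit of the extremal function method. We lower the bound to $\nu/2-c/\nu$ for every $N$, with an absolute constant $c>0$. The proof applies Chebyshev's identity in the progression $1\bmod q$ and uses the oscillation of $n^{iT}$ there. As applications, we improve the bounds on the average multiplicity of a zero at any prescribed height, and on the distance from that height to the nearest zero.
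\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a large prime and $\chi$ a non-principal character modulo $q$. Put $S(T,\chi)=\frac1\pi\arg L(\frac12+iT,\chi)$. The argument is defined by continuous variation from $+\infty+iT$, and at the ordinate of a zero we take the mean of the one-sided limits. We write $\E$ for the average over the $q-2$ non-principal characters, and
\[
\wt S(T,\chi):=S(T,\chi)+S(T,\ov\chi),\qquad \nu:=\frac{\log (q(T+1))}{\log q}.
\]
For $T>0$ let $N(T,\chi)$ be the number of non-trivial zeros with ordinate $\gamma\in[-T,T]$, the endpoints having weight $1/2$. With $\mathfrak a=(1-\chi(-1))/2$, the argument principle gives
\begin{equation}\label{count}
N(T,\chi)=\wt S(T,\chi)+\frac1{2\pi}\int_{-T}^T\Big(\log\frac q\pi+\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{\mathfrak a+it}2\Big)\Big)\md t.
\end{equation}
So $\E[\wt S(T,\chi)]=2\E[S(T,\chi)]$ is the error term in the zero count for the whole family.

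Selberg \cite{Sel} proved that this mean is bounded for $T\le q^{1/4-\eps}$; see \cite{HZ} for an explicit estimate. Under the generalized Riemann hypothesis (GRH), Titchmarsh \cite{Tit} had given a bound for all $T$. Zhao \cite[Theorem 1]{Zh} sharpened it by the method of Carneiro, Chandee and Milinovich \cite{CCM}. For $T\le q^N$ with $N$ fixed, Zhao's theorem reads
\begin{equation}\label{zhao}
\big|\E[\wt S(T,\chi)]\big|\le \frac12+\frac{\log(T+1)}{2\log q}+o(1)=\frac\nu2+o(1).
\end{equation}
The input is the one-level density for Fourier support $[-2,2]$, which corresponds to primes up to $q^2$ (compare \cite{HR}). No choice of test function can improve \eqref{zhao}. Indeed, by Poisson summation, masses $\nu/2$ on a progression of spacing $\pi/\log q$ have the same one-level density, and they attain the bound. Larger support is known after averaging over $q$ at low height \cite{DPR}, but not for a single prime modulus. We show that \eqref{zhao} can nevertheless be improved for every large prime and at every polynomial height.

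\begin{theorem}\label{thm1}
Assume GRH. There is an absolute constant $c>0$ such that, for every $N\ge1$, every prime $q\ge q_0(N)$ and all $0<T\le q^N$,
\[
\big|\E[\wt S(T,\chi)]\big|\le \frac12+\frac{\log(T+1)}{2\log q}-\frac{c\log q}{\log(q(T+1))}=\frac\nu2-\frac c\nu .
\]
\end{theorem}

\begin{remark}
The mean is expected to be $o(1)$ in this range, and we do not prove that. The constant $c$ is effective but small. The order $1/\nu$ of the saving comes from Vinogradov's exponent for Weyl sums; see \S\ref{further}. A proof of GRH for Dirichlet $L$-functions has recently been announced, following a construction of Alp\"oge \cite{Liu}. We keep GRH as a hypothesis and use nothing from that work.
\end{remark}

\begin{corollary}\label{cor1}
Assume GRH. For $q\ge q_0(N+1)$ and $0\le T\le q^N$,
\[
\E\Big[\ord_{s=1/2+iT}L(s,\chi)\Big]\le\frac\nu2-\frac c\nu .
\]
\end{corollary}

\begin{proof}
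The left side is the jump at $t=T$ of the odd function $\E[S(t,\chi)]$. By Theorem~\ref{thm1}, each one-sided limit is at most $\nu/4-c/(2\nu)$ in absolute value.
\end{proof}

Theorem~\ref{thm1} follows from a quantitative statement that the zeros do not gather on the extremal progression. Put
\[
\LL=\log q,\qquad x_\gamma=\frac{(\gamma-T)\LL}{2\pi}.
\]

\begin{theorem}\label{thm2}
Assume GRH. For $q\ge q_0(N)$ and $0\le T\le q^N$,
\[
\DD:=\E\sum_\gamma\frac{\sin^2(2\pi x_\gamma)}{1+x_\gamma^2}\gg\frac1\nu ,
\]
with an absolute implied constant.
\end{theorem}

The bound \eqref{zhao} produces zeros with $|x_\gamma|\le\beta$ for any $\beta>1/4$. At $T=0$ this is the threshold of Hughes and Rudnick \cite{HR} and of \cite[Corollary 2]{Zh}. We pass it at all heights.

\begin{corollary}\label{cor2}
Assume GRH, let $q$ be large in terms of $N$, and let $0\le T\le q^N$. For $\gg q/\nu^4$ characters $\chi$ modulo $q$, the function $L(s,\chi)$ has a zero $1/2+i\gamma$ with
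\[
\frac{|\gamma-T|\log q}{2\pi}\le\frac14-\frac c{4\nu^2}.
\]
\end{corollary}

Here is the idea of Theorem~\ref{thm2}. Write $e(x)=e^{2\pi ix}$. We weight each zero by a mollified partial sum $W$ of $L(s,\chi)$, of length just under $q$. The weighted density of zeros is about $\nu-1$. If every $x_\gamma$ were close to $\frac12\mathbb Z$, an extra factor $e(2x_\gamma)$ would hardly change this density. With that factor, however, the explicit formula gives a sum over $dn\equiv1\pmod q$, where $dn\approx q^2$ and $d>q$ is a prime power. The identity $\Lambda*1=\log$ exchanges these terms for terms with $d<q$. The complementary variable is then longer than $q$, and $n^{iT}$ oscillates along its residue class. The main work is to control the transition $d\approx q$ uniformly in $\nu$.

This use of $\Lambda*1=\log$ is Chebyshev's device for finding large prime factors; see \cite{Hoo}. The mollifier is Selberg's, and zeros are weighted by Dirichlet polynomials in the work of Montgomery and Odlyzko \cite{MO}. Lattice obstructions of the above kind are studied in \cite{LR}.

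\begin{proof}[Proof of Corollary~\ref{cor2}]
Let $\beta=1/4-c/(4\nu^2)$ and $h=2\pi\beta/\LL$. The number of ordinates in $[T-h,T+h]$, with half weights at the ends, is $2\beta\nu+S(T+h,\chi)-S(T-h,\chi)+o(1)$. By Theorem~\ref{thm1} its mean is at least $c/(2\nu)+o(1)$. By Lemma~\ref{primes} below its mean square is $O(\nu^2)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Preparations and lemmas}

From now on we assume GRH and $0\le T\le q^N$. We write
\[
u_n=\frac{\log n}{\LL},\qquad \chi_T(n)=\chi(n)n^{-iT},\qquad \wh f(u)=\int f(x)e(-ux)\md x,\qquad \|X\|_r=(\E|X|^r)^{1/r}.
\]
Orthogonality gives
\begin{equation}\label{orth}
\E[\chi(n)]=\frac{q-1}{q-2}\Big(\one_{n\equiv1\bmod q}-\frac{\one_{q\nmid n}}{q-1}\Big),\qquad
\Big\|\sum_na_n\chi(n)\Big\|_2^2\le2\sum_{n\equiv n'\bmod q}a_n\ov{a_{n'}} .
\end{equation}

Put $\delta=10^{-3}$. We use three parameters
\[
0<8\eta\le\kappa\le\eps\le\delta,
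\]
which will be chosen from a finite set depending only on $N$. The symbol $o(1)$ refers to $q\to\infty$, uniformly in $T\le q^N$. Implied constants are absolute unless indicated otherwise, except that in bounds for terms which are $o(1)$ they may depend on $N$ and the parameters.

Beurling's functions are
\[
B^\pm(z)=\Big(\frac{\sin\pi z}\pi\Big)^2\Big(\frac2z\pm\frac1{z^2}+\sum_{n\ge1}\frac1{(z-n)^2}-\sum_{n\ge1}\frac1{(z+n)^2}\Big).
\]

\begin{lemma}\label{beurling}
Let $C^\pm(x)=\pm(B^\pm(-2x)-\sgn(-2x))$ and $R^\pm(t)=\frac12B^\pm(\Delta(T+t))+\frac12B^\pm(\Delta(T-t))$, where $\Delta>0$. Then
\begin{enumerate}[label=(\roman*)]
\item $\int C^\pm(x)\md x=1/2$ and $C^\pm(x)\ll(1+x^2)^{-1}$;
\item $\wh{R^\pm}(u)\ll|u|^{-1}$, and $\wh{R^\pm}(u)=0$ for $|u|\ge\Delta$;
\item $C^\pm(x)\ge\sin^2(2\pi x)/(50(1+x^2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are standard \cite{Vaa}. For $y>0$, the partial fraction expansion of $(\pi/\sin\pi y)^2$ gives
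\begin{align*}
B^+(y)-1&=2\Big(\frac{\sin\pi y}\pi\Big)^2\Big(\frac1y-\sum_{n\ge1}\frac1{(y+n)^2}\Big),\\
B^+(-y)+1&=2\Big(\frac{\sin\pi y}\pi\Big)^2\Big(\sum_{n\ge0}\frac1{(y+n)^2}-\frac1y\Big).
\end{align*}
By convexity the first sum is at most $1/(y+1/2)$, and the second is at least $1/y+1/(2y^2)$. Hence $B^+(y)-\sgn y\ge\sin^2(\pi y)/(\pi^2(1+|y|)^2)$ for all real $y$. Since $B^-(y)=-B^+(-y)$ and $(1+2|x|)^2\le5(1+x^2)$, part (iii) follows.
\end{proof}

\begin{lemma}\label{explicit}
Let $f$ be continuous, with $f(x)\ll_f(1+x^2)^{-1}$ and $\wh f$ compactly supported. Then
\[
\sum_\gamma f(x_\gamma)=\int f(x)A_\chi(x)\md x-\frac1\LL\sum_d\frac{\Lambda(d)}{\sqrt d}\Big(\chi_T(d)\wh f(u_d)+\ov{\chi_T(d)}\wh f(-u_d)\Big).
\]
Here $\LL A_\chi(x)$ is the integrand of \eqref{count} at $t=T+2\pi x/\LL$, and
\[
A_\chi(x)=\nu+O\big(\LL^{-1}\log(2+|x|)\big).
\]
\end{lemma}

\begin{proof}
Rescale the explicit formula \cite[Theorem 5.12]{IK} and apply Stirling's formula.
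\end{proof}

\begin{lemma}\label{weyl}
Let $K\ge2$, $B\ge1$ and $1\le Y\le K^B$. Let $f$ be real and smooth on an interval $I$ of length at most $K$, with $|f^{(j)}|\asymp_jYK^{-j}$ on $I$ for all $j\ge1$. Then
\[
\sum_{n\in I}e(f(n))\ll K^{1-1/(13B^2)}+K/Y .
\]
The constant depends only on an upper bound for $B$ and on the constants in the hypothesis.
\end{lemma}

\begin{proof}
If $Y/K$ is below a small constant, the Kusmin--Landau inequality gives $O(K/Y)$. For the remaining $Y\le K^{3/2}$, the second derivative test gives $O(K^{3/4})$; see \cite[Theorems 2.1, 2.2]{GK}. Otherwise choose $k\ge3$ with $K^{k-3/2}<Y\le K^{k-1/2}$. Heath-Brown \cite[Theorem 1]{HB} deduced from Vinogradov's mean value theorem that, if $|f^{(k)}|\asymp\lambda$, then for any $\eps'>0$ the sum is
\[
\ll_{k,\eps'} K^{1+\eps'}\Big(\lambda^{\frac1{k(k-1)}}+K^{-\frac1{k(k-1)}}+K^{-\frac2{k(k-1)}}\lambda^{-\frac2{k^2(k-1)}}\Big).
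\]
We have $K^{-3/2}<\lambda=YK^{-k}\le K^{-1/2}$, so this is $\ll K^{1-1/(2k^2)}$. Finally $2k^2\le2(B+3/2)^2\le13B^2$.
\end{proof}

Fix a smooth even function $\Phi$ with $\one_{[-1/2,1/2]}\le\Phi\le\one_{[-1,1]}$, and put $\Phi_\xi(u)=\Phi((u-1)/\xi)$. With $\theta=\eps/4$, define
\[
\lambda_y(n)=\sum_{m\mid n}\mu(m)\Phi(u_m/\theta)e(-yu_m),\qquad \lambda=\lambda_0 .
\]
Our two basic Dirichlet polynomials are
\[
P[\omega](x)=\frac1\LL\sum_d\frac{\Lambda(d)\chi_T(d)}{\sqrt d}\omega(u_d)e(-u_dx),\qquad
F[\omega](x)=\sum_n\frac{\lambda(n)\chi_T(n)}{\sqrt n}\omega(u_n)e(-u_nx).
\]

We need moment bounds which lose no power of $\log q$. Let $\ell=\theta\LL$ and $t\ge2$, and let $\tau_4$ be the four-fold divisor function. Call a multiplicative function $f$ \emph{$t$-sifted} if $0\le f\le\tau_4$ and
\[
f(p)\le\min\big(t\log p/\ell,\ 1+3p^{-1/\ell}\big)\qquad\text{for all primes }p .
\]
Say that a sequence $a$ has \emph{size} at most $H$ if $|a(n)|\le\int f_\xi(n)\md\mathfrak m(\xi)$ for a positive measure $\mathfrak m$, where $f_\xi$ is $t(\xi)$-sifted and $\int t(\xi)^{16}\md\mathfrak m(\xi)\le H$.

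\begin{lemma}\label{sifted}
Let $a$ have size at most $H$, and let $I\subset[0,2]$ be an interval. Then
\[
\sum_{u_n\in I}\frac{|a(n)|^2}n\ll H^2\Big(1+\frac{|I|}\eps\Big),\qquad
\Big\|\sum_{n\le\sqrt q}\frac{a(n)\chi(n)}{\sqrt n}\Big\|_4\ll\frac H\eps .
\]
If $I\subset[1/2,2]$, the term $1$ may be replaced by $o(1)$. Moreover $\lambda_y$ has size $O((1+|y|)^{16})$.
\end{lemma}

\begin{proof}
By Minkowski's inequality it suffices to treat $|a|\le f$ with $f$ $t$-sifted. Splitting the primes at $e^{\ell/t}$ and $e^\ell$ gives
\[
\exp\Big(\sum_{p\le X}\frac{f(p)^2}p\Big)\ll t^{16}\Big(1+\frac{\log X}\ell\Big).
\]
This also bounds $\sum_{n\le X}f(n)^2/n$, up to a constant. The standard inequality
\[
\sum_{n\le X}f(n)^2\ll\frac X{\log X}\sum_{n\le X}\frac{f(n)^2}n
\]
of \cite[Theorem 01]{HT} then gives $\sum_{n\le X}f(n)^2\ll t^{16}X/\ell$ for $X\ge e^\ell$. Both claims about $I$ follow by dyadic summation. By \eqref{orth}, the fourth moment is at most $2\sum_{n\le q}(f*f)(n)^2/n\ll t^{64}\eps^{-4}$.

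Finally, $\Phi(v)=\int\phi(\xi)e^{-v(1+i\xi)}\md\xi$ for a Schwartz function $\phi$. Hence
\begin{equation}\label{lamrep}
|\lambda_y(n)|\le\int|\phi(\xi)|\prod_{p\mid n}\big|1-p^{-(1+i\xi)/\ell}e(-yu_p)\big|\md\xi .
\end{equation}
The product is $(2+|\xi|+2\pi|y|)$-sifted, and at a prime $p$ it is at most $1+p^{-1/\ell}$.
\end{proof}

For smooth $\omega$ with compact support in $(0,\infty)$, put
\[
m_j=\sup_{|y-j|\le1}|\wh\omega(-y)|,\qquad \|\omega\|_*=\sum_{j\in\mathbb Z}m_j .
\]
If $\omega(u)=\Phi((u-u_0)/\xi)$ with $0<\xi\le1$, then $\|\omega\|_*\ll1$.

\begin{lemma}\label{primes}
Let $|x|\le q$, and let $q$ be large in terms of $\omega$. The number of $\gamma$ with $|x_\gamma-x|\le1$ has $L^4$ norm $O(\nu)$. Also
\[
|P[\omega](x)|\ll\|\omega\|_*(\nu+Z)
\]
for some $Z=Z(\chi,x)\ge0$ with $\|Z\|_4\ll1$.
\end{lemma}

\begin{proof}
The function $f_0(x)=3\big(\sin(\pi x/2)/(\pi x/2)\big)^2$ majorizes $\one_{[-1,1]}$, and $\wh{f_0}$ is supported in $[-1/2,1/2]$. By Lemma~\ref{explicit}, for every real $x$ the number of zeros in question is $\ll\nu+Z_0(x)$, where
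\[
Z_0(x)=|P[\wh{f_0}](x)|+\LL^{-1}\log(2+|x|).
\]
By \eqref{orth} and $\Lambda*\Lambda\le\log^2$,
\[
\|P[\wh{f_0}](x)\|_4^4\ll\LL^{-2}\sum_{n\le q}\frac{(\Lambda*\Lambda)(n)}n\ll1 .
\]
This proves the first claim. Next apply Lemma~\ref{explicit} to $f(y)=\wh\omega(x-y)$, whose Fourier transform is $\omega(u)e(-ux)$. We obtain $|P[\omega](x)|\ll\sum_jm_j(\nu+Z_0(x+j))$. Take $Z=\|\omega\|_*^{-1}\sum_jm_jZ_0(x+j)$.
\end{proof}

The next two lemmas concern $F$ at lengths greater than $q$. For a small excess, the oscillation of $n^{iT}$ removes the off-diagonal terms.

\begin{lemma}\label{second}
If $T>q^\delta$, $|x|\le q^{\delta/2}$, and $\xi$ is fixed with $0<\xi\le\delta/(3\nu^2)$, then
\[
\|F[\Phi_\xi](x)\|_2^2\ll\xi/\eps+o(1).
\]
\end{lemma}

\begin{proof}
Use \eqref{orth}. Lemma~\ref{sifted} bounds the diagonal. Apart from conjugates, the other terms have $n'=n+h$ with $h=lq$ and $1\le l\le q^\xi$. Open $\lambda(n)\lambda(n+h)$ as a sum over $m\mid n$ and $m'\mid n+h$, where $m,m'\le q^\theta$. Then $n$ lies in at most one class modulo $[m,m']$. Restrict $n$ to a dyadic range $(X,2X]$, where $q^{1-\xi}\ll X\le q^{1+\xi}$.

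The amplitude has supremum and total variation $O(1/X)$. The phase is $\frac t{2\pi}\log(1+h/n)$, with $t=T+2\pi x/\LL\asymp T$. Its $j$th derivative in $n$ has absolute value
\[
\frac{t\,(j-1)!}{2\pi}\big(n^{-j}-(n+h)^{-j}\big)\asymp_jT\min(1,h/X)X^{-j}.
\]
So Lemma~\ref{weyl} applies along the progression, with $K=X/[m,m']\ge q^{1/2}$, $Y=T\min(1,h/X)\ge q^{\delta-\xi}$ and $B=2\nu$. Since $\sum_{m,m'}1/[m,m']\ll\LL^3$, partial summation bounds the off-diagonal terms by
\[
\ll\LL^4q^\xi\big(q^{-1/(104\nu^2)}+q^{\xi-\delta}\big)=o(1).\qedhere
\]
\end{proof}

For an excess which does not shrink with $\nu$, we factor the coefficients instead.

\begin{lemma}\label{long}
For $|x|\le q^{\delta/2}$ we have $|F[\Phi_\eps](x)|\le\nu X_1+X_2$, where $\|X_1\|_2\ll1$ and $\|X_2\|_{4/3}\ll_\eps1$.
\end{lemma}

\begin{proof}
\emph{An identity.} Let $|u_n-1|\le\eps$, and write $n=mk$ with $u_m\le\theta$. Put $V(u)=\Phi(u/4\eps)$ and $h(u)=\Phi(2u-2)/u$, so that $h(u)=1/u$ on $[3/4,5/4]$. For this $k$ define
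\[
\alpha(j)=\sum_{b\mid j}\mu(j/b)h(u_k-u_b).
\]
For $j\le q^{4\eps}$ we have $(u_k-u_j)(\alpha*1)(j)=1$. Using $\log=\Lambda*1$ and M\"obius inversion, we get
\[
(u_k-u_j)\alpha(j)-\LL^{-1}(\alpha*\Lambda)(j)=\one_{j=1}\qquad(j\le q^{4\eps}).
\]
Multiply by $V(u_j)$, sum over $j\mid k$, and use $u_k-u_j=\LL^{-1}\sum_{d\mid k/j}\Lambda(d)$. The result is
\[
1=\frac1\LL\sum_{jd\mid k}\alpha(j)\Lambda(d)\big(V(u_j)-V(u_{jd})\big).
\]
Now $\alpha(j)=\int\wh h(y)e(yu_k)\alpha_y(j)\md y$, where $\alpha_y(j)=\sum_{b\mid j}\mu(j/b)e(-yu_b)$. Multiply by $\mu(m)\Phi(u_m/\theta)$ and sum over $m\mid n$. This gives
\begin{equation}\label{factor}
\lambda(n)=\int\wh h(y)e(yu_n)\sum_{jdr=n}\alpha_y(j)\frac{\Lambda(d)}\LL\lambda_y(r)\big(V(u_j)-V(u_{jd})\big)\md y .
\end{equation}
Every non-zero term has $u_j\le4\eps$ and $u_{jd}>2\eps$. In particular it has $r<q$.

\emph{Sizes.} The function $\alpha_y$ is multiplicative, with $|\alpha_y(p^a)|\le\min(2,2\pi|y|u_p)$. For $j\le q^{4\eps}$ we have $|\alpha_y(j)|\le e^{16}f_1(j)$, where $f_1(j)=|\alpha_y(j)|j^{-1/\ell}$. For $d\le q$ we have $\Lambda(d)/\LL\le f_2(d)$, where $f_2$ is multiplicative with $f_2(p^a)=\min(1,u_p)$. Both $f_2$ and $f_1*f_2$ are $O(1+|y|)$-sifted. Convolving \eqref{lamrep} with $f_1$ shows that
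\[
b_y(n')=\sum_{jr=n'}\alpha_y(j)V(u_j)\lambda_y(r)
\]
has size $O((1+|y|)^{16})$.

\emph{The decomposition.} Insert \eqref{factor} in $F[\Phi_\eps](x)$. If $u_d\le1/4$, group the variables as $jd\le q^{1/2}$ and $r\le q$. If $u_d>1/4$, then $V(u_{jd})=0$. In that case group them as $d$ and $n'=jr$, with coefficients $\Lambda(d)/\LL$ and $b_y(n')$, and split the sum by the weights
\[
\omega_1(u_d)=\Phi\Big(\frac{u_d-1/2}{4\eps}\Big),\qquad\omega_2(u_d)=\Phi_{4\eps}(u_d),\qquad1-\omega_1(u_d)-\omega_2(u_d).
\]
Recall that $|u_d+u_{n'}-1|\le\eps$. Under the third weight, either $d\le q^{1/2}$ and $n'\le q$, or $q^{1/2}<d\le q$ and $n'\le q^{1/2}$. Under each of the first two, $u_{n'}$ lies in an interval $I\subset[0,1]$ of length at most $10\eps$.

In each part, keep these restrictions on the two separate variables, and then expand $\Phi_\eps(u_n)$ as a Fourier integral. Its kernel has $L^1$ norm $O(1)$. Both kernels are Schwartz functions and the sums are $q^{O(1)}$, so we may truncate both integration variables at $q/3$ with error $o(1)$. Each part is now an integral of products of two Dirichlet polynomials.

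Except for the parts with $\omega_1$ and $\omega_2$, the two lengths are at most $q^{1/2}$ and $q$. Lemma~\ref{sifted} and \eqref{orth} bound the shorter factor in $L^4$ and the longer one in $L^2$. So the product has $L^{4/3}$ norm $O_\eps((1+|y|)^{32})$.

The part with $\omega_i$ gives a product $P[\omega_i](x')D$ with $|x'|\le q$. Since $|I|\le10\eps$, we have $\|D\|_2\ll(1+|y|)^{16}$ with an absolute constant. By Lemma~\ref{primes} the product is $\ll\nu|D|+Z|D|$. The first term goes to $\nu X_1$ and the second to $X_2$. The rapid decay of $\wh h$ completes the proof.
\end{proof}

We now come to the sums in Chebyshev's method. For a bounded function $\psi(v,w)$, put
\[
J[\psi]=\frac1\LL\sum_{d,n}\frac{\Lambda(d)\lambda(n)}{\sqrt{dn}}\,\E[\chi_T(dn)]\,\Phi\Big(\frac{u_d+u_n-2}\eta\Big)\psi(u_d,u_n).
\]
We use the following two smooth functions of the second variable:
\[
\psi^-(w)=(1-\Phi_\kappa(w))\one_{w<1},\qquad\psi^+(w)=(1-\Phi_\eps(w))\one_{w>1}.
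\]

\begin{lemma}\label{typeI}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $T>q^\delta$ and $\eta\le\eps^3/(1000\nu^2)$, then $J[1]=o(1)$ and $J[\psi^+]=o(1)$.
\item If $T\le q^\delta$, then $J[\psi^-]=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $J[1]$ we use the identity
\[
(\Lambda*\lambda)(n)=\sum_{mk=n}\mu(m)\Phi(u_m/\theta)\log k,
\]
where $k\ge q^{2-\eta-\theta}$ on the support. In the other sums we open $\lambda(n)$ and write $n=mk$. In every case $k$ carries a smooth weight.

(i) In both sums $k\ge q^{1+\eps/4}$. Restrict $k$ to a subinterval of $[X,2X]$ with $X\ge q^{1+\eps/4}$. Apply Lemma~\ref{weyl} in each class modulo $q$, with $K=X/q$, $Y=T$ and $B=4\nu/\eps$. Since $\sum_{b\bmod q}|\E[\chi(ab)]|\ll1$, we obtain
\[
\sum_k\E[\chi(ak)]k^{-iT}\ll\frac Xq\big(q^{-\eps^3/(832\nu^2)}+q^{-\delta}\big)\ll Xq^{-1-\eta}
\]
uniformly in $a$. Take $a=m$ or $a=dm$; its coefficient is $\ll q^{o(1)}$. By partial summation, each dyadic range contributes
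\[
\ll q^{o(1)}\sum_{a\le q^{2+\eta}/X}\frac{Xq^{-1-\eta}}{\sqrt{aX}}\ll q^{-\eta/2+o(1)} .
\]

(ii) We show that $J[1]$ and $J[1-\psi^-]$ are $o(1)$. Take a smooth dyadic partition $k\asymp K$. Let $G(k)$ be the resulting weight, including the factor $(ak)^{-1/2-iT}$. Then $G^{(j)}\ll_jq^{-1+\eta/2}(q^\delta/K)^j$. For $q\nmid a$, Poisson summation and \eqref{orth} give
\[
\sum_k\E[\chi(ak)]G(k)=\frac{q-1}{q(q-2)}\sum_{q\nmid l}\wh G\Big(\frac lq\Big)\Big(e\Big(\frac{l\ov a}q\Big)+\frac1{q-1}\Big),
\]
where $a\ov a\equiv1\pmod q$. The terms with $|l|>q^{1+2\delta}/K$ are negligible. This disposes of $J[1]$, and of all $K>q^{1+2\delta}$ in $J[1-\psi^-]$.

In the remaining terms $a=dm$ and $q^{1-4\delta}\ll d\le q^{1+2\delta}$. Fouvry, Kowalski and Michel \cite[Theorem 1.5]{FKM} proved that, uniformly for $q\nmid b$ and $X\ge2$,
\[
\sum_{p\le X,\ p\ne q}e(b\ov p/q)\ll X(1+q/X)^{1/12}q^{-1/50}.
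\]
Hence in our range the partial sums of $\Lambda(d)e(l\,\ov{dm}/q)$ are $\ll q^{1+2\delta-1/60}$. The same holds trivially for $\Lambda(d)/(q-1)$. We have $\wh G\ll Kq^{-1+\eta/2}$, and partial summation in $d$ costs $q^{\delta+o(1)}$. Summing over $l$, $m$ and $K$ gives
\[
\ll q^{2\delta}\cdot q^{-1+\eta/2}\cdot q^{\delta+\theta+o(1)}\cdot q^{1+2\delta-1/60}\ll q^{7\delta-1/60}=o(1).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Proof of Theorem \ref{thm1}}
We follow \cite{Zh}, but keep the non-negative term which is discarded there. Take $\Delta=\LL/\pi$ in Lemma~\ref{beurling}, so that $\Delta(T-\gamma)=-2x_\gamma$. Conjugating $\chi$ negates the ordinates. Therefore
\[
\E\Big[\sum_\gamma R^\pm(\gamma)-N(T,\chi)\Big]=\pm\E\sum_\gamma C^\pm(x_\gamma).
\]
Evaluate the left side by Lemma~\ref{explicit} and \eqref{count}. The integrand of \eqref{count} is even, so the archimedean terms combine to
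\[
\pm\int C^\pm(x)A_\chi(x)\md x=\pm\frac\nu2+o(1).
\]
By \eqref{orth} and Lemma~\ref{beurling}(ii), the mean of the prime sum is
\[
\ll\sum_{\substack{1<d\le q^2\\d\equiv1\bmod q}}\frac{\Lambda(d)}{\sqrt d\log d}+\frac1q\sum_{1<d\le q^2}\frac{\Lambda(d)}{\sqrt d\log d}\ll\frac1\LL .
\]
For the primes in the first sum we used the Brun--Titchmarsh inequality. For each $k\ge2$ that sum contains at most $k$ powers $p^k$, and each exceeds $q$. By Lemma~\ref{beurling}(iii), we conclude that
\[
\pm\E[\wt S(T,\chi)]=\frac\nu2-\E\sum_\gamma C^\pm(x_\gamma)+o(1)\le\frac\nu2-\frac\DD{50}+o(1).
\]
Theorem~\ref{thm1} now follows from Theorem~\ref{thm2}. \qed

\subsection{Proof of Theorem \ref{thm2}}
Let $g$ be the real Schwartz function with $\wh g(u)=\Phi(u/\eta)$, and put $g_1(x)=(1+x^2)g(x)^2$. Then $\int|g|\ll1$, $\int g_1\ll1/\eta$, and $\wh{g_1}$ is supported in $[-2\eta,2\eta]$.

Let $W=F[\psi^-]$. Its length is at most $q^{1-\kappa/2}$. By \eqref{orth} and Lemma~\ref{sifted}, uniformly in $x$,
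\begin{equation}\label{W}
\E[W(x)]=1+o(1),\qquad\|W(x)\|_2^2\ll1/\eps .
\end{equation}
We compare the two sums
\[
\Sigma_j=\E\sum_\gamma g(x_\gamma)e(jx_\gamma)W(x_\gamma)\qquad(j=0,2).
\]

\emph{Evaluation of $\Sigma_0$ and $\Sigma_2$.} Apply Lemma~\ref{explicit} for each $\chi$. By \eqref{W}, the archimedean term has mean $\nu\one_{j=0}+o(1)$. The prime terms are
\begin{multline*}
-\frac1\LL\sum_{d,n}\frac{\Lambda(d)\lambda(n)\psi^-(u_n)}{\sqrt{dn}}\Big(\E[\chi_T(dn)]\,\wh g(u_n+u_d-j)\\
+\E\big[\chi_T(n)\ov{\chi_T(d)}\big]\,\wh g(u_n-u_d-j)\Big).
\end{multline*}
For $j=2$ the second part vanishes, so
\begin{equation}\label{S2}
\Sigma_2=-J[\psi^-]+o(1).
\end{equation}
For $j=0$ the first part has $1<dn\le q^\eta$, and is $o(1)$. In the second part $d,n\le q^{1-\kappa/4}$, so the terms with $d\ne n$ contribute $\ll q^{-\kappa/4+o(1)}$. On prime powers we have $0\le\lambda\le1$. Mertens' theorem therefore gives
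\begin{equation}\label{S0}
\Re\,\Sigma_0=\nu-\frac1\LL\sum_n\frac{\Lambda(n)\lambda(n)\psi^-(u_n)}n+o(1)\ge\nu-1+\frac\kappa2+o(1).
\end{equation}

\emph{The difference.} We have $|1-e(2x)|=2|\sin2\pi x|$. By the Cauchy--Schwarz inequality,
\[
|\Sigma_0-\Sigma_2|^2\le4\DD\cdot\E\sum_\gamma g_1(x_\gamma)|W(x_\gamma)|^2 .
\]
Apply Lemma~\ref{explicit} to the last sum. By \eqref{W}, its archimedean term is $\ll\nu/(\eps\eta)$. Its two prime terms are complex conjugates, and each is at most
\[
\frac1\LL\sum_{n,n'\le q^{1-\kappa/2}}\sum_d\frac{\Lambda(d)|\lambda(n)\lambda(n')|}{\sqrt{dnn'}}\,\big|\E[\chi(dn)\ov\chi(n')]\big|\,\big|\wh{g_1}(u_{dn}-u_{n'})\big|.
\]
Here $dn\le n'q^{2\eta}\le q^{1-\kappa/4}$, so the terms with $dn\ne n'$ again contribute $o(1)$. The remaining terms are
\[
\ll\frac1{\eta\LL}\sum_{dn\le q}\frac{\Lambda(d)\big(\lambda(n)^2+\lambda(dn)^2\big)}{dn}\ll\frac1\eta\sum_{n\le q}\frac{\lambda(n)^2}n\ll\frac1{\eps\eta}.
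\]
Together with \eqref{S2} and \eqref{S0}, this proves
\begin{equation}\label{key}
\nu-1+\frac\kappa2-|J[\psi^-]|\le C\Big(\frac{\nu\DD}{\eps\eta}\Big)^{1/2}+o(1)
\end{equation}
for an absolute constant $C$.

If $T\le q^\delta$, take $\eps=\kappa=8\eta=\delta$. Then \eqref{key} and Lemma~\ref{typeI}(ii) give $\DD\gg1$. From now on we assume
\begin{equation}\label{cond}
T>q^\delta,\qquad\kappa\le\frac\delta{3\nu^2},\qquad\eta\le\frac{\eps^3}{1000\nu^2}.
\end{equation}

\emph{Estimation of $J[\psi^-]$.} Put $s(v)=(1-\Phi_{\kappa/4}(v))\one_{v<1}$. If $|v+w-2|\le\eta$, then
\[
1=\psi^-(w)+(1-s(v))\Phi_\kappa(w)+s(v)\Phi_\eps(w)+\psi^+(w).
\]
Indeed $s(v)=0$ if $w<1-\kappa/2$, and $s(v)=1$ if $w>1+\kappa/2$. In between, $\Phi_\kappa(w)=\Phi_\eps(w)=1$. Lemma~\ref{typeI}(i) now gives
\begin{equation}\label{split}
|J[\psi^-]|\le|J_1|+|J_2|+o(1),
\end{equation}
where $J_1$ and $J_2$ come from the two middle terms. In them we may insert the factors $\Phi_{4\kappa}(v)$ and $\Phi_{4\eps}(v)$ respectively, since these equal $1$ on the supports. Thus
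\begin{align*}
J_1&=\int g(x)e(2x)\,\E\big[P[(1-s)\Phi_{4\kappa}](x)\,F[\Phi_\kappa](x)\big]\md x,\\
J_2&=\int g(x)e(2x)\,\E\big[P[s\Phi_{4\eps}](x)\,F[\Phi_\eps](x)\big]\md x .
\end{align*}
The range $|x|>q^{\delta/2}$ contributes $o(1)$.

The function $s$ vanishes for $v\ge1$. So \eqref{orth} and Mertens' theorem give
\begin{equation}\label{short}
\|P[s\Phi_{4\xi}](x)\|_2^2\ll\xi\qquad(\xi=\kappa,\eps).
\end{equation}
Lemma~\ref{primes} gives $\|P[\Phi_{4\kappa}](x)\|_2\ll\nu$. Hence the prime sum in $J_1$ has $L^2$ norm $O(\nu)$, and Lemma~\ref{second} yields
\begin{equation}\label{J1}
J_1\ll\nu\sqrt{\kappa/\eps}+o(1).
\end{equation}
The same lemma and \eqref{short} give
\begin{equation}\label{J2a}
J_2\ll\sqrt\eps+o(1)\qquad\text{if }\eps\le\delta/(3\nu^2).
\end{equation}

We also need a bound for $J_2$ without that restriction. Put $\omega=s\Phi_{4\eps}$ and $P=P[\omega](x)$. Integration by parts gives $\wh\omega(y)\ll\min(1,|y|^{-1},\kappa^{-1}y^{-2})$, so $\|\omega\|_*\ll\log(1/\kappa)$. Separating the cases $Z\le\nu$ and $Z>\nu$ in Lemma~\ref{primes}, we find
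\[
\E|P|^4\ll\|\omega\|_*^2\nu^2\,\E|P|^2+\|\omega\|_*^4\,\E[Z^4]\ll\nu^2\log^4(1/\kappa).
\]
By Lemma~\ref{long} and H\"older's inequality,
\[
\E\big|P\,F[\Phi_\eps](x)\big|\le\nu\|P\|_2\|X_1\|_2+\|P\|_4\|X_2\|_{4/3}.
\]
Hence, for an absolute constant $C'$,
\begin{equation}\label{J2b}
|J_2|\le C'\nu\sqrt\eps+O_\eps\big(\sqrt\nu\log(1/\kappa)\big)+o(1).
\end{equation}

\emph{Large $\nu$.} Fix an absolute $\eps\le\delta$ with $C'\sqrt\eps\le1/4$, and take
\[
\kappa=\eps^3/\lceil\nu\rceil^2,\qquad\eta=\kappa/1000 .
\]
Then \eqref{cond} holds. By \eqref{split}, \eqref{J1} and \eqref{J2b},
\[
|J[\psi^-]|\le\nu/4+O(\sqrt\nu\log2\nu)+o(1).
\]
So there is an absolute $\nu_0$ such that the left side of \eqref{key} exceeds $\nu/2$ when $\nu\ge\nu_0$ and $q$ is large. In that case $\DD\gg\nu\eps\eta\gg1/\nu$.

\emph{Bounded $\nu$.} Finally let $\nu<\nu_0$. Since $T>q^\delta$, we have $\nu-1\ge\delta$. We choose the parameters afresh, in this order:
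\begin{itemize}
\item $\eps\le\delta/(3\nu_0^2)$, so small that \eqref{J2a} gives $|J_2|\le\delta/4+o(1)$;
\item $\kappa\le\eps$, so small that \eqref{J1} gives $|J_1|\le\delta/4+o(1)$;
\item $\eta=\min\big(\kappa/8,\ \eps^3/(1000\nu_0^2)\big)$.
\end{itemize}
These are absolute constants and they satisfy \eqref{cond}. The left side of \eqref{key} is then at least $\delta/2+o(1)$, so $\DD\gg1$. This completes the proof. \qed

\section{Further remarks}\label{further}

Theorem~\ref{thm1} improves \eqref{zhao} by a positive constant for each $\nu$. It does not lower the coefficient $1/2$ in the limit $\nu\to\infty$. For large $\nu$ the proof saves a constant multiple of $\nu\eta$, and the restrictions $\kappa,\eta\ll\nu^{-2}$ come only from Lemma~\ref{weyl}. Suppose that the exponent $1/(13B^2)$ there could be replaced by an absolute constant, for the two phases in Lemmas~\ref{second} and~\ref{typeI}(i). Then $\kappa$ and $\eta$ could be taken to be small absolute constants, and the same proof would give $(1/2-c)\nu$.

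We have not extended the support of the one-level density. The argument estimates the part of $\Lambda*\lambda$ which has a large prime factor, and not $\Lambda$ itself, in the class $1\bmod q$ beyond $q^2$. This weaker information is enough because equality in \eqref{zhao} would prescribe the positions of the zeros of the individual $L$-functions.

\end{document}
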